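\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathbb T}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[QUANTUM GAUGE GROUPS]{CONFINEMENT AND MASS GAP AT ALL COUPLINGS
FOR QUANTUM GAUGE GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice Yang--Mills theory with a compact quantum structure group and a
classical space-time is studied. Under one numerical condition on the group,
the theory is shown to have a mass gap and to confine at every value of the
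coupling, with bounds independent of the coupling and of the volume. In three
dimensions the condition holds for $SU_q(N)$, for every $0<q<1$ and all
sufficiently large $N$. In four and more dimensions, with a symmetrically
ordered Haar integral, it holds for the universal unitary and orthogonal quantum
groups of large size. For these groups no choice of positive plaquette weights
leads to a continuum theory with excitations of finite energy.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Principal bundles supply the kinematics of gauge theory. One of the reasons for
admitting quantum structure groups was the hope of finding gauge theories with a
different dynamics.

Quantum principal bundles over classical manifolds were introduced by
\DJ ur\dj evi\'c \cite{D}. He showed that their transition functions and vertical
automorphisms come from the group $G_{cl}$ of classical points of the structure
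group $G$, whereas their connections have additional quantum components. His paper
ends with a Yang--Mills lagrangian. This leaves open what a quantized theory with
such a structure group does. Is it massive? Does it confine? Has it a continuum limit?

We shall answer these questions for a large class of quantum groups, within Wilson's
lattice quantization \cite{Wi}. In three dimensions we use the lattice theory of
Boulatov \cite{Bo} and Oeckl \cite{Oe}, here called the \emph{covariant model}. It
depends on the cyclic order of the plaquettes around a link. In higher dimensions
there is no such order. For groups of Kac type we then average over all orders, and
obtain the \emph{symmetrized model}. For a classical group both models are Wilson's.

Let $d_\lambda$ be the quantum dimension of an irreducible representation $\lambda$,
and let $n_\lambda$ be the norm of its character in the reduced $C^*$-algebra of $G$.
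In space-time dimension $D$ put
\begin{equation}\label{rho}
\varrho=\varrho_D(G)=\sum_{\lambda\ne1}
\bigl(n_\lambda^{\,5D-9}/d_\lambda\bigr)^{1/(D-1)},
\qquad m=-\log\bigl(88(2D-3)\varrho\bigr).
\end{equation}

\begin{main}
Let $G$ be a nontrivial compact matrix quantum group. Consider the covariant model with
$D=3$ or, if $G$ is of Kac type, the symmetrized model with any $D\ge3$. Suppose that
$m>0$. Then the following holds for the Wilson action at every inverse coupling
$\beta\in[0,\infty]$.

\smallskip
\emph{(i)} Plaquette correlations have an infinite volume limit, and truncated
two-point functions decay at rate at least $m$. The free energy is analytic at every
finite $\beta$.

\emph{(ii)} On every spatial torus the Hamiltonian has a unique ground state and a
spectral gap at least $m$.

\emph{(iii)} A state with nonzero electric flux around a torus of side $L$ has energy
at least $mL$.

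\emph{(iv)} Rectangular Wilson loops obey an area law with string tension at least $m$.
This holds for every charged representation in the symmetrized model, and for the
fundamental representation of $SU_q(N)$ in the covariant model.
\end{main}

For $SU_q(N)$ and $D=3$ we have $m>0$ as soon as $600N^3q^{N/4}\le1$. This covers every
fixed $q\in(0,1)$ when $N$ is large, and every fixed $N$ when $q$ is small. For the
universal groups $U_N^+$ and $O_N^+$ we have $m>0$ in any given dimension when $N$ is
large.

For classical groups, statements of this kind were proved at strong coupling by
Osterwalder and Seiler \cite{OS}; see \cite{SZZ} for a mass gap in the 't~Hooft regime.
G\"opfert and Mack \cite{GM} proved confinement at all couplings for the
three-dimensional Villain $U(1)$ theory. The corresponding statement is false in four
dimensions \cite{FS}. For quantum groups, the papers \cite{Bo,BR,BSV,Oe} formulate
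lattice models and treat their two-dimensional and topological cases. Obstacles to a
direct continuum formulation are discussed in \cite{BM}. We know of no earlier theorem
on the phase of these models in dimension three or more at real $q\neq1$. The nearest
analogue is the theorem of \cite{DPSS} that the loop $O(n)$ model with large $n$ has
exponential decay at every edge weight.

The mechanism is visible in two dimensions. If $\sum_\lambda w_\lambda\chi_\lambda$ is
the normalized plaquette weight, a loop of area $a$ has expectation
$d_\lambda(w_\lambda/d_\lambda)^a$, as in \cite{Bo,BR}. Classically
$w_\lambda/d_\lambda\to1$ at weak coupling. But a positive weight always satisfies
$|w_\lambda|\le n_\lambda$, and for a quantum group $n_\lambda$ may be much smaller than
$d_\lambda$. In higher dimensions surfaces branch and intersect, and there is no closed
formula. Our main estimate shows that every plaquette nevertheless contributes a fixed
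negative power of its quantum dimension.

The result has definite limits. It does not reach $SU_q(N)$ with $N$ fixed and $q$ close
to $1$, and it says nothing about classical groups. In four dimensions it concerns only
the symmetrized model, whose gauge transformations take values in $G_{cl}$.

Section 2 defines the models, and Section 3 contains the main estimate. In Section 4 it
is combined with a cluster expansion to prove (i) and (ii). Section 5 proves (iii) and
(iv). Examples and the consequence for the continuum limit are given in Section 6. The
cluster expansion is standard, and the form we need is stated in Appendix A.

Throughout, $\A$ is the Hopf $*$-algebra of $G$ and $h$ is its Haar state \cite{W}. The
set of classes of irreducible unitary representations is $\Irr$, and $\chi_\lambda$ is
the character of $\lambda$. We use the graphical calculus of representations with
standard solutions of the conjugate equations \cite[Chapter 2]{NT}. A closed diagram on
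a sphere then has a well-defined value \cite{BW}, cyclic rotation of invariant vectors
is unitary, and the mirror image of a diagram represents its adjoint.

\section{Lattice Gauge Fields}

Let $\K$ be the $C^*$-subalgebra of the reduced algebra of $G$ generated by the
characters. On $\K$ the state $h$ is a faithful trace, and the $\chi_\lambda$ are
orthonormal. Thus $n_\lambda=\|\chi_\lambda\|$ is the norm of the fusion matrix of
$\lambda$ on $\ell^2(\Irr)$. Fusion matrices have nonnegative entries, so
\begin{equation}\label{sub}
n_\lambda\le n_{\mu_1}\cdots n_{\mu_j}\qquad\text{if }
\lambda\subset\mu_1\otimes\dots\otimes\mu_j .
\end{equation}
Also $1\le n_\lambda\le\dim\lambda\le d_\lambda$.

\begin{defn}
A \emph{plaquette action} is a state $\varphi$ on $\K$. Its \emph{weights} are
$w_\lambda=\varphi(\chi_\lambda^*)$. The action is of \emph{positive type} if all
$w_\lambda\ge0$.
\end{defn}

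A positive Boltzmann factor $b\in\K$ with $h(b)=1$ defines the action
$\varphi=h(b\,\cdot)$, and then $b=\sum w_\lambda\chi_\lambda$. For every action
\begin{equation}\label{w}
w_1=1,\qquad w_{\bar\lambda}=\overline{w_\lambda},\qquad |w_\lambda|\le n_\lambda .
\end{equation}
The \emph{Wilson action} associated with the fundamental representation $u$ is
\[
\varphi_\beta(a)=h(e^{\beta s}a)/h(e^{\beta s}),\qquad s=\chi_u+\chi_u^* .
\]
By $\varphi_\infty$ we mean any weak limit point as $\beta\to\infty$. Expanding the
exponential shows that $\varphi_\beta$ is of positive type for $\beta\in[0,\infty]$.

The lattice is a box in $\mathbb Z^D$, or a cubical torus with all periods at least $2$.
Links and plaquettes are oriented in a translation invariant way. Let $P$ be the set of
plaquettes. A \emph{colouring} is a map $\lambda\colon P\to\Irr$, and its \emph{support}
is the set of $p$ with $\lambda_p\ne1$. Plaquettes outside a box receive the trivial colour.

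A link $\ell$ lies in $k=2D-2$ plaquettes. Let $X_1,\dots,X_k$ be their colours, each
conjugated if the boundary of the plaquette runs against $\ell$. To a site $x$ we attach
a graph $\Gamma_x$. Its nodes are the $2D$ links at $x$, and its edges are the plaquettes
at $x$. Each node has degree $k$, and two nodes are joined unless they are opposite.

\begin{defn}[The covariant model]
Let $D=3$. List $X_1,\dots,X_4$ in their cyclic order around $\ell$, and put
$H_\ell=\Hom(1,X_1\otimes\dots\otimes X_4)$. Given vectors $\xi_\ell\in H_\ell$, place
$\xi_\ell$ at the initial end of $\ell$ and its adjoint at the final end. Each $\Gamma_x$
is an octahedron drawn on a small sphere about $x$, and it has now become a closed diagram.
Let $A_x$ be its value. The \emph{amplitude} $I(\lambda)$ is the sum of $\prod_xA_x$, with
each $\xi_\ell$ running through an orthonormal basis of $H_\ell$.
\end{defn}

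This is the model of \cite{Bo,Oe}. Gauge invariance is expressed by the fact that only
intertwiners of $G$ occur at the sites.

Now let $G$ be of Kac type. Then $h$ is a trace, $d_\lambda=\dim\lambda$, and the entrywise
adjoint of a unitary representation is unitary. Attach a copy of $\A$ to each link. For a
closed path $C$ without repeated links, let $\chi_\lambda(C)$ be the trace of the product of
the matrices $u^\lambda$ along $C$, the adjoint matrix being used on links traversed backwards.

\begin{defn}[The symmetrized model]
Expand $\prod_p\chi_{\lambda_p}(\partial p)$ in matrix coefficients. To the coefficients
$a_1,\dots,a_j$ belonging to one link apply the functional
\[
\frac1{j!}\sum_{\pi\in S_j}h(a_{\pi(1)}\cdots a_{\pi(j)}).
\]
Doing this on every link gives the \emph{amplitude} $I(\lambda)$.
\end{defn}

Translations by points of $G_{cl}$ are $h$-preserving automorphisms of $\A$. Hence this
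construction is invariant under $G_{cl}$-valued gauge transformations, which are the lattice
counterparts of the vertical automorphisms in \cite{D}.

For a fixed order $\pi$, the Haar state gives the orthogonal projection of the Hilbert space
$H_\ell=X_1\otimes\dots\otimes X_k$ onto the vectors which are invariant when the factors are
taken in that order. Let $\Pi_\ell$ be the average of these projections. Expand each projection
in an orthonormal basis of its range. Row indices sit at the initial end of $\ell$ and column
indices at the final end. At each site we are left with the ordinary contraction $A_x$ of $2D$
tensors along the edges of $\Gamma_x$. In the covariant model we set $\Pi_\ell=1$.

Both amplitudes therefore have the form
\begin{equation}\label{I}
I(\lambda)=\sum_{(\xi_\ell)}\ \prod_\ell c(\xi_\ell)\prod_xA_x .
\end{equation}
Here $\xi_\ell$ runs through a finite family of invariant unit vectors, $c(\xi_\ell)\ge0$, and
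\begin{equation}\label{count}
\sum_{\xi_\ell}c(\xi_\ell)\ \text{ is an average of numbers }\
h(\chi_{X_{\pi(1)}}\cdots\chi_{X_{\pi(k)}}).
\end{equation}
The \emph{partition function} is
\begin{equation}\label{Z}
Z=\sum_\lambda I(\lambda)\prod_{p\in P}w_{\lambda_p}.
\end{equation}

Call two plaquettes \emph{adjacent} if they share a link. A plaquette has at most
$\Delta=4(2D-3)$ neighbours. Connectedness and distance will refer to this relation.

\begin{lem}\label{lem:factor}
The amplitude of a colouring is the product of the amplitudes of its restrictions to the
connected components of its support.
\end{lem}

\begin{proof}
Trivial colours may be erased. After this each link belongs to at most one component, so
$\Gamma_x$ is a disjoint union of graphs belonging to the different components. The value of
a spherical diagram and the contraction of a tensor network are both multiplicative under
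disjoint union.
\end{proof}

\section{Estimate of the Amplitudes}

For a representation $Y$, let $\delta(Y)\geq1$ be the least quantum dimension of an irreducible
summand.

\begin{lem}\label{lem:join}
Let $\xi\in\Hom(1,X\otimes Y)$ and $\eta\in\Hom(1,\bar Y\otimes X')$. The vector
$\xi\cdot\eta\in\Hom(1,X\otimes X')$ obtained by joining them along $Y$ satisfies
\[
\|\xi\cdot\eta\|\le\delta(Y)^{-1/2}\|\xi\|\,\|\eta\|.
\]
\end{lem}

\begin{proof}
Let $R\colon1\to\bar Y\otimes Y$ belong to a standard solution. By Frobenius reciprocity
$\xi=(a\otimes1)R$ for an intertwiner $a\colon\bar Y\to X$, and then
$\xi\cdot\eta=(a\otimes1)\eta$. The number $\|\xi\|^2$ is the categorical trace of $a^*a$. The
spectral projection of $a^*a$ for its largest eigenvalue has trace at least $\delta(Y)$. Hence
$\|\xi\|^2\ge\delta(Y)\|a\|^2$.
\end{proof}

\begin{lem}\label{lem:vertex}
In both models, each factor $A_x$ in \eqref{I} satisfies
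\[
|A_x|\le\prod_{p\ni x}d_{\lambda_p}^{-1/2k}.
\]
\end{lem}

\begin{proof}
Let $M$ be a perfect matching of $\Gamma_x$. We first show that
\begin{equation}\label{match}
|A_x|\le\prod_{p\in M}d_{\lambda_p}^{-1/2}.
\end{equation}
Join the two nodes of each edge $p\in M$. A cyclic rotation brings any leg of an invariant
vector to the first or last position. In the Kac case this rotation is the ordinary cyclic
permutation of tensor factors. So Lemma~\ref{lem:join} applies in both models, and the merged
node has norm at most $d_{\lambda_p}^{-1/2}$. There remain $D$ nodes. There are no loops, since
$\Gamma_x$ has no multiple edges.

In the symmetrized model we merge the remaining nodes one at a time, contracting at each step
all the edges between the two pieces. Each step is a product of two matrices. The
Hilbert--Schmidt norm is submultiplicative, which gives \eqref{match}.

In the covariant model three nodes remain on the sphere. The edges between the first two cut
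the sphere into digons, and only one of the digons contains the third node. These edges are
therefore consecutive at both ends, and can be treated as a single edge coloured by their tensor
product. We join the two nodes along it, and then join the result to the third node.
Lemma~\ref{lem:join}, with $\delta\ge1$, gives \eqref{match}.

The automorphism group of $\Gamma_x$ is transitive on edges, and each node has degree $k$. Hence
each edge lies in the fraction $1/k$ of all perfect matchings. It remains to take the geometric
mean of \eqref{match} over $M$.
\end{proof}

\begin{pro}\label{pro:main}
In both models
\[
|I(\lambda)|\le\prod_{p\in P}n_{\lambda_p}^{\,4-8/k}\,d_{\lambda_p}^{-2/k}.
\]
Consequently, for every $Y\subset P$,
\begin{equation}\label{key}
\sum_{\supp\lambda=Y}|I(\lambda)|\prod_pn_{\lambda_p}\le\varrho^{|Y|}.
\end{equation}
\end{pro}

\begin{proof}
In the $L^k$-norm of the trace $h$ on $\K$ we have
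$\|\chi_\lambda\|_k^k\le n_\lambda^{k-2}\|\chi_\lambda\|_2^2=n_\lambda^{k-2}$. By
\eqref{count} and the noncommutative H\"older inequality,
\[
\sum_{\xi_\ell}c(\xi_\ell)\le\prod_{p\supset\ell}n_{\lambda_p}^{1-2/k}.
\]
Insert this and Lemma~\ref{lem:vertex} in \eqref{I}. Each plaquette has four links and four
corners, which gives the first inequality. The second follows because
$\sum_{\lambda\ne1}n_\lambda^{5-8/k}d_\lambda^{-2/k}=\varrho$.
\end{proof}

In particular, if $\varrho<\infty$ then \eqref{Z} converges absolutely, uniformly in the action.

\section{Infinite Volume Limit \& Mass Gap}

In this section and the next we assume $m>0$. Note that $e^{-m}=22\Delta\varrho$.

Let us allow, for a moment, complex weights depending on the plaquette, subject to
\begin{equation}\label{two}
w_1^p=1,\qquad|w_\lambda^p|\le2n_\lambda .
\end{equation}
For a connected set $\gamma\subset P$, let $z(\gamma)$ be the sum of the terms of \eqref{Z} with
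support $\gamma$. By \eqref{key}, $|z(\gamma)|\le(2\varrho)^{|\gamma|}$. Moreover
\[
2\varrho\,e^{1+m}=\frac e{11\Delta}\le\frac1{4\Delta}.
\]
Let $Z(S)$ be the sum \eqref{Z} restricted to colourings supported in $S\subset P$. By
Lemma~\ref{lem:factor} it is a polymer partition function with activities $z(\gamma)$.
Proposition~\ref{pro:KP} gives
\begin{equation}\label{cluster}
Z(S)=\exp\sum_{X\subset S}\Psi(X),\qquad\sum_{X\sim p}|\Psi(X)|e^{m|X|}\le1 .
\end{equation}
The sums are over connected sets $X$, and $X\sim p$ means that $X$ contains $p$ or a neighbour
of $p$. The number $\Psi(X)$ depends only on the activities of subsets of $X$, and does so
holomorphically. In particular $Z\ne0$.

For distinct plaquettes $p_i$ and elements $a_i\in\K$, define
$\langle a_1(p_1)\cdots a_r(p_r)\rangle$ by replacing $\varphi$ with $\varphi(a_i\,\cdot)$ at $p_i$
in \eqref{Z}, and dividing by $Z$. This amounts to multiplying the Boltzmann factor of $p_i$ by $a_i$.

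\begin{thm}\label{thm:limit}
\emph{(i)} For every plaquette action these expectations converge as the box increases to
$\mathbb Z^D$. In every volume
\[
\bigl|\langle a(p)b(p')\rangle-\langle a(p)\rangle\langle b(p')\rangle\bigr|
\le9\|a\|\,\|b\|\,e^{-m\operatorname{dist}(p,p')}.
\]

\emph{(ii)} For the Wilson action, $|P|^{-1}\log Z$ converges along cubes to a function
holomorphic in the strip $|\operatorname{Im}\beta|<1/(3\|s\|)$.
\end{thm}

\begin{proof}
(i) We may assume $\|a_i\|\le1$. Let $Z_t$ be the partition function with the functional
$\varphi((1+t_ia_i)\,\cdot)$ at $p_i$, where $|t_i|\le1/3$. After division by $1+t_i\varphi(a_i)$
its weights satisfy \eqref{two}. Hence
\[
\log(Z_t/Z)=\sum_i\log\bigl(1+t_i\varphi(a_i)\bigr)+\sum_X\bigl(\Psi_t(X)-\Psi(X)\bigr),
\]
and only sets containing some $p_i$ contribute. By \eqref{cluster} the right side converges,
uniformly in $t$, as the box increases. The expectations are Taylor coefficients of $Z_t/Z$, so they
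converge too.

The truncated two-point function is $\partial_{t_1}\partial_{t_2}\log Z_t$ at $t=0$. Only sets
containing both $p$ and $p'$ contribute to it. Their sum has modulus at most
$e^{-m\operatorname{dist}(p,p')}$, and Cauchy's inequality gives the bound.

(ii) If $\beta=\beta_0+iy$ lies in the strip, then $e^{iys}$ is unitary and $\|e^{iys}-1\|\le1/3$.
Therefore the weights of
$\varphi_\beta=\varphi_{\beta_0}(e^{iys}\,\cdot)/\varphi_{\beta_0}(e^{iys})$ satisfy \eqref{two}. The
functions
\[
|P|^{-1}\log Z=|P|^{-1}\sum_{p\in P}\ \sum_{p\in X\subset P}\Psi(X)/|X|
\]
are holomorphic in the strip. They converge uniformly, by \eqref{cluster} and translation invariance.
\end{proof}

We turn to the spectrum. Let the action be of positive type, so that
$w_{\bar\lambda}=w_\lambda\ge0$. Fix $L\ge2$, and let $Z_T$ be the partition function of
$\mathbb Z_L^{D-1}\times\mathbb Z_T$. The last coordinate is the time.

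A slice at half-integer time cuts temporal links and temporal plaquettes. Put
\[
\mathcal H=\bigoplus_\sigma\bigotimes_\ell H_\ell ,
\]
where $\sigma$ runs through the colourings of these plaquettes and $\ell$ through these links.
Consider a layer at integer time, with a colouring $\tau$ of its spatial plaquettes. Multiply the
factors $A_x$ of the layer and perform the sums in \eqref{I} over its spatial links. The result is
linear in the vectors on the links above the layer, and antilinear in those below. Let $M_\tau$ be
this sesquilinear form on $\mathcal H$. Then
\begin{equation}\label{adj}
M_\tau^*=M_{\bar\tau}.
\end{equation}
In the covariant model this is the rule for adjoints, applied to the reflection in the layer. In the
symmetrized model, complex conjugation turns $\Pi_\ell$ into the corresponding operator for the
conjugate colours, because $\overline{h(a_1\cdots a_k)}=h(a_k^*\cdots a_1^*)$ and all orders are
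averaged. This conjugates $\tau$ and exchanges the roles of the two slices.

Put $B=\bigoplus_\sigma(\prod_pw_{\sigma_p})\bigotimes_\ell\Pi_\ell\ge0$. The \emph{transfer
operator} is
\begin{equation}\label{T}
\T=B^{1/2}\Bigl(\sum_\tau\prod_pw_{\tau_p}\,M_\tau\Bigr)B^{1/2}.
\end{equation}

\begin{lem}\label{lem:T}
The operator $\T$ is self-adjoint and Hilbert--Schmidt, and $\Tr\T^T=Z_T$ for $T\ge2$.
\end{lem}

\begin{proof}
Exhaust $\Irr$ by finite sets closed under conjugation. Let $w^{(j)}$ be the truncated weights, and
define $\T_j$ by \eqref{T} with these weights. It has finite rank and is self-adjoint by \eqref{adj}.
By \eqref{I}, $\Tr\T_j^T$ is the truncated partition function.

Similarly $\Tr(\T_i\T_j)$ is a partition function with $T=2$. Its weights are $w^{(i)}$ and $w^{(j)}$
on the two layers, and $(w^{(i)}w^{(j)})^{1/2}$ on temporal plaquettes. By \eqref{key} and dominated
convergence it tends to $Z_2$ as $i,j\to\infty$. So $(\T_j)$ is Cauchy in the Hilbert--Schmidt norm.
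Its limit defines $\T$, and the trace formula passes to the limit.
\end{proof}

\begin{thm}\label{thm:gap}
For every action of positive type and every $L\geq2$, the operator $\T$ has a simple eigenvalue
$\theta_0\ne0$ such that all its other eigenvalues satisfy $|\theta|\le e^{-m}|\theta_0|$.
\end{thm}

\begin{proof}
Let $J$ be the number of plaquettes per unit time. On the cylinder $\mathbb Z_L^{D-1}\times\mathbb Z$
put $f=\sum\Psi(X)$, the sum being over connected sets modulo time translation.

A connected set $X$ meets at most $|X|+1$ integer times. If $|X|\le T-2$, it misses a whole layer of
the torus. Such sets lift to the cylinder with the same $\Psi(X)$, and each translation class on the
cylinder corresponds to exactly $T$ of them. Estimating the larger sets by \eqref{cluster}, we obtain
\[
|\log Z_T-Tf|\le2JTe^{-m(T-1)}.
\]
With $\theta_0=e^f$ this gives
\begin{equation}\label{asy}
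Z_T=\theta_0^T\bigl(1+O(Te^{-mT})\bigr)\qquad(T\to\infty).
\end{equation}

For small $z$, Lemma~\ref{lem:T} gives
\[
\sum_{T\ge2}Z_Tz^T=\sum_\theta\frac{\theta^2z^2}{1-\theta z},
\]
where eigenvalues are repeated according to multiplicity. The right side is meromorphic in the plane.
At $1/\theta$ its residue is $-1/\theta$ times the multiplicity of $\theta$. By \eqref{asy} it differs
from $\theta_0^2z^2/(1-\theta_0z)$ by a function holomorphic for $|z|<e^m/|\theta_0|$. Comparing poles
and residues in this disc proves the theorem.
\end{proof}

Thus the \emph{Hamiltonian} $-\frac12\log(\T^2/\theta_0^2)$, defined on the orthogonal complement of
$\ker\T$, has a unique ground state and a gap at least $m$.

\section{Flux Tubes \& Wilson Loops}

\begin{defn}
A \emph{grading} is a map $\deg$ from $\Irr$ to an abelian group $Q$ such that
$\deg\nu=\deg\lambda+\deg\lambda'$ whenever $\nu\subset\lambda\otimes\lambda'$. An irreducible
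representation is \emph{charged} if it has nonzero degree in some grading.
\end{defn}

Fix a grading. A tensor product has a nonzero invariant vector only if the degrees add up to zero.
Applied at each link, this gives the conservation law
\begin{equation}\label{cycle}
I(\lambda)\ne0\quad\Longrightarrow\quad\partial\sum_p\deg(\lambda_p)\,p=0 .
\end{equation}

The temporal plaquettes of a slice correspond to the spatial links. The \emph{electric flux}
$F(\sigma)\in Q$ is the sum of $\deg\sigma_p$ over the links crossing the hyperplane $x_1=\frac12$.
Sum the conservation law over these links in one layer. The spatial plaquettes cancel in pairs, so $\T$
preserves the flux.

\begin{thm}\label{thm:flux}
For an action of positive type, every eigenvalue of $\T$ on the subspace $F\ne0$ satisfies
$|\theta|\le e^{-mL}|\theta_0|$.
\end{thm}

\begin{proof}
For a character $\omega$ of the discrete group $Q$ put $Z_T(\omega)=\Tr(\omega(F)\T^T)$. This is a
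partition function in which some weights have been multiplied by phases, so \eqref{cluster} applies.

Project the cycle in \eqref{cycle} to the torus $\mathbb Z_L\times\mathbb Z_T$ of the first and last
coordinates. The image is a $2$-cycle. It therefore has the same coefficient on all $LT$ squares, and
this coefficient is the flux. So the flux vanishes if the support has fewer than $LT$ elements. Hence
$\Psi(X)$ is independent of $\omega$ for $|X|<LT$, and
\[
|\log Z_T(\omega)-\log Z_T|\le2JTe^{-mLT}.
\]
Averaging $Z_T-Z_T(\omega)$ over $\omega$, and using \eqref{asy}, we find that the trace of $\T^T$ on
the subspace $F\ne0$ is $O(Te^{-mLT}|\theta_0|^T)$. For even $T$ this trace is at least $|\theta|^T$.
Take $T$-th roots and let $T\to\infty$.
\end{proof}

Let $C$ be the boundary of a rectangle in the $(1,2)$-plane, inside a box, with both sides at least $2$.
Write $|C|$ for its perimeter and $a(C)$ for its area. We define amplitudes $I_C(\lambda)$ with a loop of
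colour $\mu$ inserted along $C$.

In the symmetrized model $\mu$ is arbitrary, and $\chi_\mu(C)$ is included among the factors being
symmetrized.

In the covariant model a loop has to cross plaquettes, and a braiding is needed \cite{Oe}. We take
$G=SU_q(N)$ with $0<q<1$, and let $\mu$ be the fundamental representation. Push $C$ slightly towards the
inside of the rectangle and in the direction $e_3$. On each link of $C$ this adds a fifth tensor factor
to $H_\ell$. At a corner of $C$, the graph $\Gamma_x$ acquires an edge parallel to an existing one. At
any other site of $C$, let $\pm e$ be the directions along $C$ and $e'$ the inward direction. The new edge
runs from $-e$ to $e$ and crosses the edge $e'e_3$ once. The crossing is evaluated by the standard
braiding, with the loop on top.

In both cases we put
\[
\langle W_\mu(C)\rangle=Z^{-1}\sum_\lambda I_C(\lambda)\prod_pw_{\lambda_p}.
\]
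Let $E$ be the set of plaquettes having a corner on $C$. Then $|E|\le2D(D-1)|C|$. Constants denoted by $K$,
with or without an index, depend only on $G$, $\mu$ and $D$.

\begin{lem}\label{lem:loop}
For every $Y\subset P$,
\[
\sum_{\supp\lambda=Y}|I_C(\lambda)|\prod_pn_{\lambda_p}\le K_1^{|C|}\varrho^{|Y|}.
\]
\end{lem}

\begin{proof}
We repeat the proof of Proposition~\ref{pro:main}. In H\"older's inequality, each link of $C$ contributes
an extra factor $n_\mu$. Sites off $C$ are unchanged.

In the symmetrized model, Lemma~\ref{lem:vertex} holds at the sites of $C$ up to a factor $d_\mu^{1/2}$.
Indeed, the only new possibility is that the extra edge joins two matched nodes. It then becomes a loop,
whose contraction multiplies the norm by at most $d_\mu^{1/2}$. This proves the lemma for that model.

In the covariant model we claim that $|A_x|\le K_2$ at each site of $C$. At a corner the two parallel edges
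form one edge with a reducible colour, and the proof of \eqref{match} gives $|A_x|\le1$.

At the other sites we need a bound on the braiding $c$ of an irreducible $\lambda$ with $\mu$ or $\bar\mu$.
Identify representations with highest weights. Let roots have squared length $2$, and let $\rho$ be half the
sum of the positive roots. For real $q$ the operator $c^*c$ is the double braiding. On a summand $\nu$ it is
the scalar $q^{\pm b}$, where
\[
b=(\nu,\nu+2\rho)-(\lambda,\lambda+2\rho)-(\mu,\mu+2\rho)
\]
and the sign depends on the crossing \cite[Section 2.6]{NT}. Here $\nu=\lambda+\varepsilon$ for a weight
$\varepsilon$ of $\mu$ or $\bar\mu$. So $b-2(\lambda,\varepsilon)$ is bounded independently of $\lambda$. For
the fundamental weights $\varpi_j$ we have
\[
|(\varpi_j,\varepsilon)|\le\max(j,N-j)/N\le j(N-j)/2=(\varpi_j,\rho),
\]
and hence $|(\lambda,\varepsilon)|\le(\lambda,\rho)$. Since $d_\lambda\ge q^{-2(\lambda,\rho)}$, it follows that
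\begin{equation}\label{braid}
\|c^{\pm1}\|\le K_3d_\lambda^{1/2}.
\end{equation}

Let $\lambda$ be the colour of the crossed edge. Move the new edge until it runs beside the path
$-e,e',e_3,e$. Absorb its two turns into the nodes $e'$ and $e_3$, which multiplies each of their norms by
$d_\mu^{1/2}$. Absorb the crossing into the node $e'$ as well. The diagram is again an octahedron. Its edge
$e'e_3$ carries the product of $\lambda$ with $\mu$ or $\bar\mu$, and by Frobenius reciprocity this product
has $\delta\ge d_\lambda/d_\mu$. Apply the proof of \eqref{match} to a matching containing this edge. By
\eqref{braid},
\[
|A_x|\le d_\mu\cdot K_3d_\lambda^{1/2}\cdot(d_\mu/d_\lambda)^{1/2}=K_3d_\mu^{3/2}.
\]
This proves the claim.

Every plaquette of $E$ has at least one corner off $C$, where Lemma~\ref{lem:vertex} applies. So for a
plaquette in $Y\cap E$ the factor $\varrho$ is replaced by at most
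$\varrho'=\sum_{\lambda\ne1}n_\lambda^3d_\lambda^{-1/8}$. This sum is finite, because $\dim\lambda$ grows
polynomially in the highest weight and $d_\lambda$ grows exponentially. The total loss
$(\varrho'/\varrho)^{|E|}$ has the required form.
\end{proof}

\begin{thm}\label{thm:area}
Let $\mu$ be charged. For every plaquette action and every box,
\[
|\langle W_\mu(C)\rangle|\le K^{|C|}e^{-m\,a(C)}.
\]
\end{thm}

\begin{proof}
Given a colouring, let $Y$ be the union of the components of its support which meet $E$. The other components
lie in the set $S_Y$ of plaquettes which are neither in $E\cup Y$ nor adjacent to $Y$. They factor out as in
Lemma~\ref{lem:factor}. Thus
\[
\langle W_\mu(C)\rangle=\sum_Yz_C(Y)\frac{Z(S_Y)}Z,\qquad
z_C(Y)=\sum_{\supp\lambda=Y}I_C(\lambda)\prod_pw_{\lambda_p},
\]
where $Y$ runs through the sets all of whose components meet $E$. By \eqref{cluster},
$|Z(S_Y)/Z|\le e^{|Y|+|E|}$.

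If $I_C(\lambda)\ne0$, the chain in \eqref{cycle} has boundary $-\deg(\mu)C$. Project it to the $(1,2)$-plane.
A finite planar $2$-chain is determined by its boundary, so the projection has coefficient $-\deg\mu\ne0$ on
every square of the rectangle. Therefore $z_C(Y)=0$ unless $|Y|\ge a(C)$.

Put $t=1/(4\Delta)$, so that $e\varrho\le e^{-m}t$. Lemma~\ref{lem:loop} gives
\[
|\langle W_\mu(C)\rangle|\le K_1^{|C|}e^{|E|}e^{-m\,a(C)}\sum_Yt^{|Y|}.
\]
Finally, by \eqref{animals},
\[
\sum_Yt^{|Y|}\le\prod_{\gamma\cap E\ne\emptyset}(1+t^{|\gamma|})\le e^{|E|},
\]
the product being over connected sets $\gamma$.
\end{proof}

Theorems~\ref{thm:limit}, \ref{thm:gap}, \ref{thm:flux} and \ref{thm:area} together prove the Main Theorem.

\section{Examples}

\subsection{Classical Structure Groups}
If $\A$ is commutative, both amplitudes equal $\int\prod_p\chi_{\lambda_p}(U_{\partial p})\,dU$, and
\eqref{Z} is the character expansion of Wilson's integral. Here $n_\lambda=d_\lambda$, so $\varrho\ge1$ and the
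hypothesis $m>0$ fails. By \cite{FS}, some hypothesis on the group is necessary.

\subsection{Quantum $SU(N)$ Groups}
Let $0<q<1$. The weight lattice modulo the root lattice gives a grading by $\mathbb Z_N$, in which the
fundamental representation is charged.

\begin{pro}\label{pro:SU}
If $y=N^3q^{N/4}\le1/600$, then the covariant model for $SU_q(N)$ has $m\ge-\log(531y)>0$.
\end{pro}

\begin{proof}
For $\lambda=\sum a_j\varpi_j$, inequality \eqref{sub} and the bound $d_\lambda\ge q^{-2(\lambda,\rho)}$ give
\[
n_\lambda\le\prod_j\binom Nj^{a_j},\qquad d_\lambda\ge\prod_jq^{-a_jj(N-j)}.
\]
Hence $1+\varrho_3\le\prod_{j=1}^{N-1}(1-x_j)^{-1}$, where
\[
x_j=\binom Nj^3q^{j(N-j)/2}\le y^{\min(j,N-j)}.
\]
Since $\sum x_j\le2y/(1-y)$, we get $\varrho_3\le2y/(1-3y)$. Thus $e^{-m}=264\varrho_3\le531y$.
\end{proof}

For example, at $q=1/2$ this covers all $N\ge120$. We have not tried to optimize the constants. For arbitrary
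$N$ and $q\in(0,1)$ we still have $\varrho_3<\infty$, which is all that Lemma~\ref{lem:T} uses. So the partition
function and the transfer operator exist in finite volume even at $\beta=\infty$. We do not know whether the gap
persists when $q$ is close to $1$ and $N$ is fixed.

\subsection{Universal Quantum Groups}
Let $G$ be the universal unitary group $U_F^+$, which is the group $G_F$ of \cite[Appendix A]{D}, or the
universal orthogonal group $O_N^+$. Let $d\ge2$ be the quantum dimension of the fundamental representation $u$.
The groups $U_N^+$ (the case $F=1$) and $O_N^+$ are of Kac type, with $d=N$.

\begin{pro}\label{pro:free}
If $d-1>\bigl(64(22\Delta+1)\bigr)^{D-1}$, then $m>0$.
\end{pro}

\begin{proof}
We use the results of Banica \cite{Ba1,Ba2}. The character of $u$ is circular or semicircular, with norm $2$.
Irreducible representations are indexed by words in $u$ and $\bar u$, where $\bar u=u$ in the orthogonal case.
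For a word $v$ and a letter $a$, the product $v\otimes a$ is $va\oplus v'$ if $v=v'\bar a$, and is $va$ otherwise.

By induction $d_{va}\ge(d-1)d_v$. So a word of length $j$ has $d_v\ge(d-1)^j$, and $n_v\le2^j$ by \eqref{sub}.
There are at most $2^j$ such words. Hence $\varrho_D\le\sum_{j\ge1}y^j$ with $y=64(d-1)^{-1/(D-1)}$. The
hypothesis says that $y<1/(22\Delta+1)$, which gives $22\Delta\varrho_D<1$.
\end{proof}

The parity of the word length is a grading, so $u$ is charged. In particular, all four parts of the Main Theorem
hold in four dimensions for $U_N^+$ and $O_N^+$ when $N$ is large.

\subsection{The Continuum Limit}
To pass to the continuum one lets the lattice spacing $\epsilon$ tend to zero, adjusting the action so that
masses stay finite. If $m>0$ this is impossible. By Theorem~\ref{thm:gap}, whatever action of positive type is
chosen at spacing $\epsilon$, every excited state has energy at least $m/\epsilon$. By Theorem~\ref{thm:limit},
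the correlation length of plaquette observables is at most $\epsilon/m$ for an arbitrary plaquette action.

This does not exclude weights which fail to be positive. An example is the heat kernel
$w_\lambda=d_\lambda e^{-tC_\lambda}$ used in \cite{Bo}, where $C_\lambda$ is a Casimir eigenvalue. For $SU_q(N)$
and small $t$ it violates \eqref{w}, so it is not a state on $\K$. For the groups of Propositions~\ref{pro:SU}
and \ref{pro:free}, a continuum limit of these models can be sought only by giving up positivity of the
Boltzmann factor.

\appendix
\section{The Cluster Expansion}

Let $P$ be a finite graph with degrees at most $\Delta$, where $\Delta\ge4$. A \emph{polymer} is a nonempty
connected set of vertices. Two polymers are \emph{compatible} if they are disjoint and not adjacent. Given
activities $z(\gamma)\in\mathbb C$, let $Z(S)$ be the sum of $\prod z(\gamma)$ over all families of pairwise
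compatible polymers contained in $S$.

At most $(e\Delta)^{j-1}$ polymers of size $j$ contain a given vertex $p$ \cite{BCKL}. With $t=1/(4\Delta)$
this gives
\begin{equation}\label{animals}
\sum_{\gamma\ni p}t^{|\gamma|}\le\frac1{(4-e)\Delta}\le\frac1{\Delta+1}.
\end{equation}

\begin{pro}\label{pro:KP}
Let $m\geq0$, and suppose that $|z(\gamma)|\le r^{|\gamma|}$ with $re^{1+m}\le t$. Then \eqref{cluster} holds,
with numbers $\Psi(X)$ which depend holomorphically on the activities of the polymers in $X$, and on no others.
\end{pro}

\begin{proof}
We use the theorem of Koteck\'y and Preiss \cite{KP}. Suppose that nonnegative functions $a$ and $b$ on polymers
satisfy, for every $\gamma$,
\[
\sum_{\gamma'\text{ incompatible with }\gamma}|z(\gamma')|\,e^{a(\gamma')+b(\gamma')}\le a(\gamma).
\]
Then the partition function of every family of polymers is nonzero. Its logarithm is the sum of terms
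$\Phi(\mathcal C)$ over the clusters $\mathcal C$ in the family, that is, over the subfamilies connected by
incompatibility. The term $\Phi(\mathcal C)$ is an alternating sum of logarithms of partition functions of
subfamilies of $\mathcal C$. Moreover
\[
\sum_{\mathcal C}|\Phi(\mathcal C)|\exp\sum_{\gamma'\in\mathcal C}b(\gamma')\le a(\gamma),
\]
the sum being over the clusters with a member incompatible with $\gamma$.

Take $a(\gamma)=|\gamma|$ and $b(\gamma)=m|\gamma|$. A polymer incompatible with $\gamma$ contains one of at most
$(\Delta+1)|\gamma|$ vertices, so the hypothesis follows from \eqref{animals}. Define $\Psi(X)$ as the sum of
$\Phi(\mathcal C)$ over the clusters with union $X$. The last inequality, with $\gamma=\{p\}$, gives the bound in
\eqref{cluster}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba1} Banica T, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$},
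C R Acad Sci Paris \textbf{322}, 241--244 (1996)
\bibitem{Ba2} Banica T, \emph{Le groupe quantique compact libre $U(n)$}, Commun Math Phys \textbf{190},
143--172 (1997)
\bibitem{BW} Barrett J W and Westbury B W, \emph{Spherical categories}, Adv Math \textbf{143}, 357--375 (1999)
\bibitem{BSV} Bimonte G, Stern A and Vitale P, \emph{$SU_q(2)$ lattice gauge theory}, arXiv:hep-th/9602094
\bibitem{BCKL} Borgs C, Chayes J, Kahn J and Lov\'asz L, \emph{Left and right convergence of graphs with bounded
degree}, Random Structures Algorithms \textbf{42}, 1--28 (2013)
\bibitem{Bo} Boulatov D V, \emph{$q$-deformed lattice gauge theory and 3-manifold invariants},
arXiv:hep-th/9210032
\bibitem{BM} Brzezi\'nski T and Majid S, \emph{Quantum group gauge theory on classical spaces},
arXiv:hep-th/9210024
\bibitem{BR} Buffenoir E and Roche Ph, \emph{Two dimensional lattice gauge theory based on a quantum group},
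arXiv:hep-th/9405126
\bibitem{DPSS} Duminil-Copin H, Peled R, Samotij W and Spinka Y, \emph{Exponential decay of loop lengths in the
loop $O(n)$ model with large $n$}, Commun Math Phys \textbf{349}, 777--817 (2017)
\bibitem{D} \DJ ur\dj evi\'c M, \emph{Geometry of quantum principal bundles I}, Commun Math Phys \textbf{175},
457--520 (1996)
\bibitem{FS} Fr\"ohlich J and Spencer T, \emph{Massless phases and symmetry restoration in abelian gauge theories
and spin systems}, Commun Math Phys \textbf{83}, 411--454 (1982)
\bibitem{GM} G\"opfert M and Mack G, \emph{Proof of confinement of static quarks in 3-dimensional $U(1)$ lattice
gauge theory for all values of the coupling constant}, Commun Math Phys \textbf{82}, 545--606 (1982)
\bibitem{KP} Koteck\'y R and Preiss D, \emph{Cluster expansion for abstract polymer models}, Commun Math Phys
\textbf{103}, 491--498 (1986)
\bibitem{NT} Neshveyev S and Tuset L, \emph{Compact Quantum Groups and Their Representation Categories},
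Soci\'et\'e Math\'ematique de France, Paris (2013)
\bibitem{Oe} Oeckl R, \emph{Generalized lattice gauge theory, spin foams and state sum invariants},
arXiv:hep-th/0110259
\bibitem{OS} Osterwalder K and Seiler E, \emph{Gauge field theories on a lattice}, Ann Phys \textbf{110},
440--471 (1978)
\bibitem{SZZ} Shen H, Zhu R and Zhu X, \emph{A stochastic analysis approach to lattice Yang--Mills at strong
coupling}, arXiv:2204.12737
\bibitem{Wi} Wilson K G, \emph{Confinement of quarks}, Phys Rev D \textbf{10}, 2445--2459 (1974)
\bibitem{W} Woronowicz S L, \emph{Compact matrix pseudogroups}, Commun Math Phys \textbf{111}, 613--665 (1987)
\end{thebibliography}
\end{document}
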